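\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Bs}{{\rm Bs}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{K\"ahler manifolds of index $n-1$ with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ whose first Chern class is divisible by $n-1$. If $X$ has a K\"ahler metric of positive Ricci curvature, then it is a del Pezzo manifold and appears in the list of Iskovskikh and Fujita \cite{Fu90}. Jahnke and Peternell \cite{JP} asked what happens when the curvature degenerates. They treated the almost del Pezzo manifolds, where it is non-negative and positive somewhere; see also Kuznetsov and Prokhorov \cite{KP}. Here we drop the positivity altogether: for every $n\ge 3$ we determine all such $X$ which carry a K\"ahler metric of non-negative Ricci curvature.

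\vskip .2cm \noindent
By Yau's theorem such a metric exists exactly when $-K_X$ has a smooth hermitian metric of semipositive curvature. For big $-K_X$ this is the same as being nef. In general it is not, and the answer involves a transcendental condition. Apart from Ricci-flat manifolds and some flat bundles, $X$ is rationally connected. Writing $-K_X=(n-1)H$, we show that the metric then exists if and only if one of three things happens:
\begin{itemize}
\item $X$ is almost del Pezzo;
\item $H$ is spanned and $H^n=0$;
\item $h^0(H)=n-1$, the base scheme of $|H|$ is an elliptic curve or a cycle of rational curves, and $H$ is unitary flat on it.
\end{itemize}
No Diophantine condition is needed in the last case, although in general no multiple of $H$ is spanned. For example, the blow-up of $\bP_3$ in any eight points of a smooth elliptic quartic has non-negative Ricci curvature. This includes the threefolds of Lesieutre and Ottem \cite{LO}, in which the $K$-trivial curves are countable and Zariski dense.

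\vskip .2cm \noindent
For $n=2$ the divisibility is no condition, and the problem contains the question of Demailly, Peternell and Schneider \cite{DPS} on the plane blown up in nine points of a smooth cubic. Brunella \cite{Br} answered it under a Diophantine condition, using Ueda's theorem \cite{Ue}, and Koike studied singular cubics \cite{Ko17}, \cite{Ko19}. Chen, Filip, Sun, Tosatti and Zhang recently answered it in general, in their work on surfaces with semipositive anticanonical bundle \cite{CFSTZ}. In higher dimension the closest result I know is Koike's \cite{Ko20}, which treats point blow-ups of del Pezzo manifolds of degree one under a torsion or Diophantine condition. Nothing is claimed to be new here in dimension two.

\vskip .2cm \noindent
The paper proceeds as follows. In section 3 we use a Mori contraction to describe $|H|$ when $H$ is nef of degree zero (Theorem \ref{base}). In section 4 an extension theorem shows that a semipositive metric forces the base scheme to be a nodal curve (Theorem \ref{nec}).

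\vskip .2cm \noindent
Section 5 contains the converse: $H$ is flat on a whole neighbourhood of that curve (Theorem \ref{flat}). We first prove this on the surfaces through the curve, by an argument without small divisors, and then pass to $X$ by a convergence argument of Hartogs type. The classification is stated and proved in the last section (Theorem \ref{main}).

\section{Preliminaries}

Projective bundles parametrize quotients. A line bundle is {\it semipositive} if it has a smooth hermitian metric with semipositive curvature. It is {\it unitary flat} if it has local holomorphic frames whose transition functions are constants of modulus one. By \cite{Yau}, a compact K\"ahler manifold $X$ has a K\"ahler metric with non-negative Ricci curvature if and only if $-K_X$ is semipositive.

A curve {\it of type $I_b$} is a smooth elliptic curve ($b=0$) or a cycle of $b\ge1$ rational curves. These are exactly the connected compact nodal curves $C$ with $\omega_C\simeq\sO_C$. On an elliptic curve every line bundle of degree zero is unitary flat. On a cycle, the bundles of degree zero on all components form a group $\bC^*$, and the unitary flat ones form the unit circle. In both cases the flat metric is unique up to a constant, and a non-trivial unitary flat bundle has $H^0=H^1=0$.

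We use the Kawamata--Viehweg theorem, also in its relative form and in the following one \cite{Ka}: if $L$ is nef of numerical dimension $\nu$ on a projective $n$-fold, then $H^q(K_X+L)=0$ for $q>n-\nu$. We also need the next four results.

\begin{theorem}[{\cite[7.3.2, 14.1.1]{BS}}]\label{contr}
Let $X$ be a projective manifold of dimension $n\ge3$ with $-K_X=(n-1)H$. Let $\phi\colon X\to Y$ contract a $K_X$-negative extremal ray, with $\dim Y>0$. Then $\phi$ is a quadric fibration over a smooth curve, a $\bP_{n-2}$-bundle over a smooth surface, or the blow-up of a point of a manifold.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{AW}}]\label{AW}
Let $f\colon V\to Y$ be a projective morphism with connected fibres from a log terminal variety onto a normal variety. Let $L$ be an $f$-ample line bundle such that $K_V+rL$ is $f$-trivial. If all fibres have dimension less than $r+1$, then $f^*f_*L\to L$ is surjective.
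\end{theorem}

\begin{theorem}[{\cite{Fu90}, \cite[Section 2]{JP}}]\label{degone}
Let $Y$ be an almost del Pezzo $n$-fold with $-K_Y=(n-1)H_Y$ and $H_Y^n=1$, and let $\psi\colon Y\to Y'$ be its anticanonical model. Then $h^0(H_Y)=n$, and the base scheme of $|H_Y|$ is one reduced point $q$, near which $\psi$ is an isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CDM}}]\label{ext}
Let $X$ be a compact K\"ahler manifold and $H$ a semipositive line bundle. Let $\fb\ne0$ be the ideal generated by sections $s_i$ of $H$, and let $Z$ be defined by the multiplier ideal ${\mathcal J}(\fb^c)$, where $c>0$. Then for every integer $k>c$ and every $q$, the restriction
\[H^q(X,K_X+kH)\longrightarrow H^q(Z,(K_X+kH)|_Z)\]
is surjective.
\end{theorem}

This is the case of \cite{CDM} with the weight $\varphi=c\log\sum|s_i|^2$. The hypothesis there is that $k\Theta_H+(1+\delta)i\partial\bar\partial\varphi\ge0$ for all small $\delta\ge0$. It holds because $i\partial\bar\partial\varphi\ge-c\Theta_H$ and $\Theta_H\ge 0$.

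\section{The fundamental system in degree zero}

In this section $X$ is a rationally connected projective manifold of dimension $n\ge3$ with
\[-K_X=(n-1)H,\qquad H \text{ nef},\qquad H^n=0.\]
In particular $H^q(\sO_X)=0$ for $q>0$. Since $K_X$ is not nef and $H$ is not ample, there is a contraction $\phi\colon X\to Y$ as in Theorem \ref{contr}.

If $Y$ is a curve, then $Y=\bP_1$. If $Y$ is a surface, then it is rational and $X=\bP(\sF)$, where $\sF=\phi_*H$ is nef of rank $n-1$ and $\det\sF=-K_Y$. A smooth rational surface other than $\bP_2$ maps to $\bP_1$ with general fibre $\bP_1$, and $\sF$ has degree $2$ on this fibre. So we are in one of the following cases, each with a distinguished divisor $D$.
\begin{enumerate}
\item[(A)] $\phi$ is the blow-up of a point, with exceptional divisor $D$. Here $H^{n-1}\cdot D=1$.
\item[(B)] There is a fibration $f\colon X\to\bP_1$ whose general fibre $D$ has $H^{n-1}\cdot D=2$ and $h^0(D,H)=n+1$.
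\item[(C)] $X=\bP(\sF)$ over $\bP_2$, and $D$ is the preimage of a line. Here $H^{n-1}\cdot D=3$.
\end{enumerate}

\begin{lemma}\label{van}
\begin{enumerate}
\item $H^0(X,H-D)=0$.
\item $H^q(X,mH)=0$ for $q\ge2$ and $m\ge2-n$.
\item $H^q(X,-iH)=0$ for all $q$ and $1\le i\le n-2$.
\item $\chi(X,H)=n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $H^{n-1}\cdot(H-D)<0$. Part (2) holds because $H$ has numerical dimension $n-1$.

For (3), note that $R^q\phi_*(-iH)=0$ for $q>0$, since $-iH-K_X$ is $\phi$-ample. If $\phi$ is of fibre type, then $\phi_*(-iH)=0$ too. Otherwise $H+D=\phi^*H_Y$, where $H_Y$ is nef, $H_Y^n=1$ and $-K_Y=(n-1)H_Y$. Then $\phi_*(-iH)=-iH_Y$, which has no cohomology by Kawamata--Viehweg.

Since $H^n=K_X\cdot H^{n-1}=0$, the polynomial $\chi(mH)$ has degree at most $n-2$. By (3) and $\chi(\sO_X)=1$ it equals $\binom{m+n-2}{n-2}$. This gives (4).
\end{proof}

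\begin{theorem}\label{base}
Either $H$ is spanned and $h^0(H)=n$, or $h^0(H)=n-1$ and $H$ is numerically trivial on the non-empty set $\Bs|H|$. In the second case $X$ belongs to the following list.
\begin{enumerate}
\item $X$ is the blow-up of an almost del Pezzo manifold of degree $1$ in a point other than its base point.
\item $X$ has a birational morphism onto a member of $|2\xi+4F|$ in the bundle $\bP(\sO^{n-1}\oplus\sO(-1)^2)$ over $\bP_1$, and $H$ is the pull-back of $\xi$. Here $\xi$ is the tautological class and $F$ is a fibre.
\item $X=\bP(\sF)$ over $\bP_2$, the base locus is a curve, and there is an exact sequence
\[0\to\sO(-2)^3\to\sO(-1)^3\oplus\sO^{n-1}\to\sF\to0.\]
\item $X=\bP(\sF)$ over $\bP_2$, the base locus is a plane, and $\sF$ is a non-split extension of $\sO$ by a bundle $\sO^{n-1}/\sO(-3)$.
\end{enumerate}
\end{theorem}

Since $H^{n-1}\not\equiv0$, any $n-1$ sections of $H$ have a common zero. We prove the other assertions case by case.

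\subsection*{Case A: Blow-ups}
Let $X$ be the blow-up of $p\in Y$. As we have seen, $Y$ is almost del Pezzo of degree $1$, and we use the notation of Theorem \ref{degone}. If $p=q$, then $H$ is spanned and $h^0(H)=n$.

Let $p\ne q$. Then $h^0(H)=n-1$. The sections vanishing at $p$ cut out a curve $C_p\subset Y'$, since one more ample divisor cuts $C_p$ in a point. This curve is Cohen--Macaulay of degree $1$, hence reduced and irreducible.

No $\psi$-contracted curve passes through $p$, because $H$ would be negative on its strict transform. So $\psi$ is an isomorphism near $p$. The strict transform of $C_p$ in $X$ has degree $1-{\rm mult}_pC_p$. As $H$ is nef, this degree is zero and $C_p$ is smooth at $p$. In particular $\Bs|H|$ meets $D$ in only one point. Any other curve in $\Bs|H|$ is contracted in $Y'$ and disjoint from $D$, so it too has degree zero.

\subsection*{Case B: Quadric fibrations}
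The bundle $H$ is $f$-nef and $f$-big. By the base point free theorem it descends to a relatively ample line bundle on the anticanonical model of $X$ over $\bP_1$. This model has canonical singularities and fibres of dimension $n-1$. So $H$ is $f$-spanned by Theorem \ref{AW}.

Put $\sE=f_*H=\bigoplus_{i=0}^n\sO(a_i)$. The higher direct images vanish, so Lemma \ref{van} gives $\sum a_i=-2$ and $a_i\le0$. The morphism $g\colon X\to\bP(\sE)$ maps a general fibre birationally onto a quadric. Hence $g$ is birational onto a divisor $\bar X\in|2\xi+\alpha F|$, and $\xi$ is nef on $\bar X$. From $0=H^n=2\deg\sE+\alpha$ we get $\alpha=4$.

If $\sE=\sO^n\oplus\sO(-2)$, then $\Bs|\xi|$ is a section $\sigma$ with $\xi\cdot\sigma=-2$. So $\sigma\not\subset\bar X$. As $\bar X\cdot\sigma=0$, the two are disjoint and $H$ is spanned.

Otherwise $\sE=\sO^{n-1}\oplus\sO(-1)^2$. Then $\Bs|\xi|\simeq\bP_1\times\bP_1$ is not contained in $\bar X$, since $\xi$ is not nef on it. Therefore it meets $\bar X$ in a curve $\bar C$ with $\xi\cdot\bar C=H^n=0$. Each component of $\bar C$ has degree zero, and $\Bs|H|=g^{-1}(\bar C)$. This is (2).

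\subsection*{Case C: Bundles over the plane}
Nef bundles on $\bP_2$ with $c_1=3$ were classified by Ohno \cite{Oh}; we argue directly. Put $r=n-1$. We have $\chi(\sF)=r$, $\chi(\sF(-1))=-3$ and $H^0(\sF(-1))=0$. Since $\sF$ is nef, $H^2(\sF(j))=0$ for $j\ge-2$. In particular $h^0(\sF)\ge r$.

\vskip .2cm \noindent
{\bf (C1)} Suppose that $H^0(\sF)\otimes\sO\to\sF$ is injective. Then $h^0(\sF)=r$, and the cokernel $\sQ$ is a one-dimensional sheaf of degree $3$ with $H^0(\sQ)=H^1(\sQ)=0$. Such a sheaf has a linear resolution \cite[Proposition 2.1]{ES}
\[0\longrightarrow\sO(-2)^3\stackrel{A}{\longrightarrow}\sO(-1)^3\longrightarrow\sQ\longrightarrow0,\]
which gives the sequence in (3).

Assume that $\Bs|H|=\bP(\sQ)$ has dimension at least $2$. There are two possibilities.
\begin{itemize}
\item $A$ has rank at most $1$ along a curve. This curve is a line $L$, since $\det A$ is a cubic. Then $\sQ|_L$ modulo torsion has negative degree.
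\item $A$ vanishes at a point. Then $\det A$ vanishes on a line $L$ through this point, and $A|_L$ is a linear form times a constant singular matrix. So $\sO_L(-1)$ is a quotient of $\sQ$.
\end{itemize}
Both contradict the nefness of $\sF$. Hence the base scheme is a complete intersection curve. Its degree is $H^n=0$, so all its components have degree zero.

\vskip .2cm \noindent
{\bf (C2)} Otherwise choose linearly independent sections $s_0,\dots,s_k$ which are generically dependent, with $k$ minimal. We obtain an exact sequence
\[0\to\sO(-a)\to\sO^{k+1}\to\sF\to\sQ\to0\]
with $a\ge1$ and
\[c_1(\sQ)=3-a\ge0,\qquad \chi(\sQ(-1))=-3+\tfrac12a(a-1).\]

Suppose that $a=1$. By minimality the coefficients of the relation are independent linear forms, so $k\le2$. If $k=1$, then $\sI_y(1)\subset\sF$ for a point $y$, which contradicts $H^0(\sF(-1))=0$. So $k=2$, and we have an injection $\tau\colon T_{\bP_2}(-1)\to\sF$. It vanishes at only finitely many points, again because $H^0(\sF(-1))=0$. Hence the tangent directions killed by $\tau$ form a family of dimension at most one. For a general line $L$, the sheaf $W=\sF|_L/\tau(T_L(-1))$ is therefore a bundle of degree $2$.

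The three sections define a dominant rational map from $X$ to the dual plane, and the closure of its fibre over $[L]$ is $\bP(W)$. On a resolution $\pi$ of this map write $\pi^*H=M+E$, with $M$ the pull-back of $\sO(1)$ and $E$ effective. Then
\[2=H^{n-2}\cdot\bP(W)\le(\pi^*H)^{n-2}\cdot M^2\le H^n=0,\]
which is absurd.

So $a\ge2$ and $c_1(\sQ)\le1$. We claim that $H^1(\sQ(-1))=0$. For every line $L$ we have $H^1(\sQ(-1)|_L)=0$, since $\sF$ is nef. Hence every non-zero linear form induces a surjection
\[H^1(\sQ(-2))\to H^1(\sQ(-1)).\]
For a general form the kernel has dimension at most $h^0(\sQ(-1)|_L)=c_1(\sQ)\le1$. If the target were non-zero, the non-surjective linear maps would thus form a cone of codimension at most $2$. Some non-zero linear form would induce such a map. This proves the claim.

It follows that $\chi(\sQ(-1))\ge0$, so $a=3$. As $H^2(\sQ(-2))=0$, the sheaf $\sQ$ is $0$-regular. So it is spanned by $\chi(\sQ)=r-k$ sections. This number is its rank, hence $\sQ\simeq\sO^{r-k}$.

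Thus $\sF$ is an extension of $\sO^{r-k}$ by $\sF'=\sO^{k+1}/\sO(-3)$, and $h^1(\sF')=1$. If the connecting map $H^0(\sO^{r-k})\to H^1(\sF')$ is zero, then $\sF$ is spanned and $h^0(\sF)=n$. Otherwise $h^0(\sF)=n-1$ and the evaluation map has cokernel $\sO$. The base locus is then the corresponding section, on which $H$ is trivial. This is (4), and Theorem \ref{base} is proved. \qed

\section{The base curve of a semipositive bundle}

We keep the assumptions of section 3. The following argument is the Kawamata--Shokurov method, with Theorem \ref{ext} in place of a vanishing theorem.

\begin{theorem}\label{nec}
Suppose that $H$ is semipositive and not spanned. Then $h^0(H)=n-1$, the base scheme $C$ of $|H|$ is a curve of type $I_b$, and $H|_C$ is unitary flat.
\end{theorem}

\begin{proof}
By Theorem \ref{base}, $H^0(H)$ has a basis $s_1,\dots,s_{n-1}$, and $H$ is numerically trivial on $C$. Let $\fb$ be the ideal of $C$ and $c$ its log canonical threshold.

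\vskip .2cm \noindent
{\bf (1)} We show that $c\ge n-1$. Suppose not, and let $Z$ be defined by ${\mathcal J}(\fb^c)$. It is non-empty and contained in $C$, and it is reduced because $c$ is the threshold. By Theorem \ref{ext} with $k=n-1$ and $k=n$, all the maps
\[H^q(X,\sO_X)\to H^q(Z,\sO_Z),\qquad H^q(X,H)\to H^q(Z,H)\]
are surjective. The first ones give $\chi(\sO_Z)=1$. The second ones give $H^0(Z,H)=0$, since all sections of $H$ vanish on $Z$. By Lemma \ref{van} they also give $H^q(Z,H)=0$ for $q\ge2$. Hence $\chi(Z,H)\le0$. But $H|_Z$ is numerically trivial, so $\chi(Z,H)=\chi(\sO_Z)=1$. This is a contradiction.

\vskip .2cm \noindent
{\bf (2)} We show that $C$ is a nodal curve. If local coordinates are given positive weights, then $c$ is at most the sum of the weights divided by the weighted order of $\fb$. Let $k$ be the rank of the differentials $ds_i$ at a point of $C$. In suitable coordinates $\fb\subset(x_1,\dots,x_k)+{\mathfrak m}^2$. Giving weight $2$ to $x_1,\dots,x_k$ and weight $1$ to the others, we get $c\le(n+k)/2$. So $k\ge n-2$.

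If $k=n-1$, then $C$ is a smooth curve at the point. If $k=n-2$, write $\fb=(x_1,\dots,x_{n-2},h(x,y))$ with $h\in(x,y)^2$. If the quadratic part of $h$ were degenerate, we could assume $h\in(x^2)+(x,y)^3$. The weights $6,\dots,6,3,2$ would then give $c\le n-2+\frac56$. So the point is a node.

\vskip .2cm \noindent
{\bf (3)} By adjunction $\omega_C\simeq\sO_C$. We have $H^i(X,-iH)=0$ for $1\le i\le n-2$ by Lemma \ref{van}, and for $i=n-1$ by Serre duality. The Koszul complex of the $s_i$ now gives $H^1(X,\fb)=0$. So $C$ is connected, hence of type $I_b$.

The curvature of $H$ is semipositive and has integral zero on each component of $C$, so it vanishes there. Thus $H$ has holomorphic frames of length one on all branches of $C$. At a node the two frames can be matched by a constant of modulus one. Hence $H|_C$ is unitary flat.
\end{proof}

\section{Flat neighbourhoods}

\subsection*{Surfaces}
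For anticanonical curves on compact surfaces, the removal of Diophantine conditions is due to \cite{CFSTZ}. We need a local statement which includes nodal curves, and we give a full proof. Instead of solving for a defining function of $C$, as in \cite{Ue}, we solve for its level sets. They are Lagrangian, so they satisfy an equation of Hamilton--Jacobi type. The only operator in this equation is the Beurling transform $\partial\bar\partial^{-1}$, which is bounded.

\begin{proposition}\label{surf}
Let $S$ be a smooth complex surface, not necessarily compact, and $C\subset S$ a curve of type $I_b$. Suppose that there is a meromorphic $2$-form $\Omega$ with divisor $-C$, and that $N=\sO_S(C)|_C$ is unitary flat. Then $\sO_S(C)$ is unitary flat on a neighbourhood of $C$.
\end{proposition}

\begin{proof}
{\bf (1) A local formula.} Let $\Phi(z,w)$ be a smooth map to $S$, defined for $z$ in a plane domain and small $w$. Call $\Phi$ {\it adapted} if
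\begin{itemize}
\item it is holomorphic in $w$;
\item $\Phi(z,0)$ is a holomorphic map to $C_{\rm reg}$ which pulls the residue of $\Omega$ back to $dz$;
\item $\partial_w\Phi(z,0)$ defines a holomorphic frame of $N$.
\end{itemize}
Once $\Phi(z,0)$ and the frame are prescribed, these conditions are preserved by convex combinations in a holomorphic chart, with coefficients depending on $z$ only. So adapted maps can be patched by cut-off functions, one chart at a time.

For adapted $\Phi$ there are unique smooth functions $a,b$, holomorphic in $w$ and zero at $w=0$, such that
\begin{equation}\label{form}
\Phi^*\Omega=\frac{dw}{w}\wedge dz+d(a\,dz+b\,d\bar z).
\end{equation}
To see this, choose holomorphic coordinates $(\zeta,\eta)$ with $C=\{\eta=0\}$ and
\[\zeta\circ\Phi=z+w\alpha,\qquad \eta\circ\Phi=we^{w\beta},\]
where $\alpha,\beta$ are smooth and holomorphic in $w$. Then $\Omega=g\,\frac{d\eta}{\eta}\wedge d\zeta$ with $g=1$ on $C$. Multiplying $\eta$ by $\exp\int_0^\eta(g-1)\frac{d\eta}{\eta}$, we may assume $g=1$. Now
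\[\Phi^*\Omega-\frac{dw}{w}\wedge dz=d(w\beta)\wedge d(z+w\alpha)+dw\wedge d\alpha .\]
This form is smooth and closed, involves no $d\bar w$, has coefficients holomorphic in $w$, and pulls back to zero on $\{w=0\}$. Integrating its $dw$-components from $0$ to $w$ gives $a$ and $b$. By uniqueness they do not change if $z$ is translated or $w$ is multiplied by a constant.

\vskip .2cm \noindent
{\bf (2) The elliptic case.} Write $C=\bC/\Lambda$, with residue $dz$. Then $N$ is the quotient of $\bC^2$ by the maps $(z,w)\mapsto(z+\gamma,\chi(\gamma)w)$, where $\chi$ is a unitary character of $\Lambda$. By patching we get an adapted map $\Phi$ on a disc bundle in $N$, and $a,b$ are functions on this disc bundle.

For $\xi\in\bC$ put $e_\xi(z)=e^{i{\rm Re}(\bar\xi z)}$. Let $\Lambda_k$ be the set of all $\xi$ with $e_\xi(\gamma)\chi(\gamma)^k=1$ for $\gamma\in\Lambda$. It is a translate of the lattice $\Lambda_0$. Writing $\lambda$ for the fibre coordinate, let $\sB_\rho$ be the Banach algebra of functions
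\[v=\sum_{k\ge1}\sum_{\xi\in\Lambda_k}v_{k\xi}\,e_\xi(z)\lambda^k
\quad\text{with}\quad \|v\|=\sum|v_{k\xi}|(1+|\xi|)^2\rho^k<\infty .\]
Let $T$ multiply $v_{k\xi}$ by $\bar\xi/\xi$, and by $0$ if $\xi=0$. Then
\[\|T\|\le1,\qquad \partial_{\bar z}Tv=\partial_zv .\]

Expand $a=\sum_{k\ge1}a_k(z)w^k$. By Cauchy's estimates the $C^6$-norm of $a_k$ is $O(R^k)$ for some $R$. The sums $\sum_{\xi\in\Lambda_k}(1+|\xi|)^{-4}$ are bounded independently of $k$. Hence $\|a_k\lambda^k\|\le M(R\rho)^k$ for a constant $M$. So on the unit ball of $\sB_\rho$ the map
\[v\longmapsto A(v):=a(z,\lambda e^v)=\sum a_k\lambda^ke^{kv}\]
has norm and Lipschitz constant $O(\rho)$. The same holds for $B(v):=b(z,\lambda e^v)$. For small $\rho$ the contraction principle therefore gives a solution of
\begin{equation}\label{fix}
v=-A(v)+TB(v).
\end{equation}

Put $\Psi(z,\lambda)=\Phi(z,\lambda e^{v})$. This is a $C^1$-diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of $C$. By \eqref{form} and \eqref{fix}, the restriction of $\Psi^*\Omega$ to a leaf $\{\lambda={\rm const}\ne0\}$ is
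\begin{equation}\label{leaf}
d\big((v+A)\,dz+B\,d\bar z\big)=(\partial_zB-\partial_{\bar z}TB)\,dz\wedge d\bar z=0 .
\end{equation}
Two vectors on which $\Omega$ vanishes are linearly dependent over $\bC$. So the images of the leaves have complex tangent lines.

The transversal curves $\lambda\mapsto\Psi(z,\lambda)$ are holomorphic. Off $C$, the differential of $\lambda\circ\Psi^{-1}$ thus vanishes on one complex line and is complex linear on a complementary one. Hence the $C^1$-function $\lambda\circ\Psi^{-1}$ is holomorphic. Its branches are local equations of $C$ which differ by the constants $\chi(\gamma)$. This proves the assertion.

\vskip .2cm \noindent
{\bf (3) A model for cycles.} Pass to the infinite cyclic cover of a neighbourhood of $C$. The curve becomes a chain $\bigcup_{j\in\bZ}C_j$ with nodes $P_j=C_{j-1}\cap C_j$. All choices below are made periodically in $j$.

After scaling $\Omega$, its residue on $C_j$ is $dx_j/x_j$, where the coordinate $x_j$ is $0$ at $P_j$ and $\infty$ at $P_{j+1}$. The tensor $dx_j\otimes d(1/x_{j-1})$ is an element of $N^*$ at $P_j$. By rescaling the $x_j$ and the flat metric of $N$, we arrange that all these elements have length one.

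Near $P_j$ there are coordinates $(X_j,Y_j)$ with
\[C_j=\{Y_j=0\},\quad C_{j-1}=\{X_j=0\},\quad X_j|_{C_j}=x_j,\quad Y_j|_{C_{j-1}}=1/x_{j-1}.\]
Multiplying $Y_j$ by a unit in $X_j$, and $X_j$ by a unit in $Y_j$, we arrange that $X_jY_j$ induces a flat frame of $N^*$ of length one. Then
\[\Omega=(1+X_jY_jh)\,\frac{dY_j}{Y_j}\wedge\frac{dX_j}{X_j}\]
with $h$ holomorphic. Multiplying $Y_j$ by $\exp\int_0^{Y_j}X_jh\,dY_j$, we may assume $h=0$. Continue the frames $X_jY_j$ and $X_{j+1}Y_{j+1}$ flatly along $C_j$. The second is $q_j$ times the first, with $|q_j|=1$.

Let $S_0$ be the surface glued from copies of $\bC^2$, with coordinates also called $(X_j,Y_j)$, by
\[Y_{j+1}=1/X_j,\qquad X_{j+1}=q_jX_j^2Y_j .\]
On $S_0$ put $\lambda_j=X_jY_j$, and extend $x_j=X_j$ to a holomorphic map $S_0\to\bP_1$. Then
\[\lambda_{j+1}=q_j\lambda_j,\qquad x_{j+1}=\lambda_{j+1}x_j .\]
So $|\lambda|=|\lambda_j|$ does not depend on $j$, and neither does $dz=dx_j/x_j$ on a leaf $\{\lambda_j={\rm const}\ne0\}$. Modulo the period, the sets $S_0(\rho)=\{|\lambda|<\rho\}$ form a basis of neighbourhoods of the chain $\{\lambda=0\}$.

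Fix a small $\delta>0$. We define a smooth map $\Phi$ from a neighbourhood of the chain in $S_0$ to our cover. On $\{|X_j|,|Y_j|<4\delta\}$ it is the identity in the coordinates $(X_j,Y_j)$. Along the rest of $C_j$ we extend it by patching to an adapted map in $(z,w)=(\log x_j,\lambda_j)$. The functions $a,b$ of \eqref{form} along $C_j$ vanish for $|x_j|<4\delta$ and for $|x_j|>1/(4\delta)$.

\vskip .2cm \noindent
{\bf (4) The operator $T$ for cycles.} Let $K=\{\delta/2\le|x|\le2/\delta\}$. For small $\rho$ the sets $K_j=\{x_j\in K\}\subset S_0(\rho)$ are disjoint. Let $\sB_\rho$ consist of the periodic families $v=(v_j)$, where $v_j$ is a bounded holomorphic map from $\{|\lambda_j|<\rho\}$ to the H\"older space $C^{1,1/2}(K)$ and $v_j(0)=0$. With the supremum norm this is a Banach algebra of functions on $\bigcup K_j$.

Let $B=(B_j)\in\sB_\rho$ be supported in $\delta\le|x|\le1/\delta$, and extend it by zero. Let $G_j$ be the Cauchy transform in $x$ of $B_j/\bar x$, so that $\partial_{\bar x}G_j=B_j/\bar x$. Put $u_j=x\,\partial_xG_j$. Then $\partial_{\bar z}u_j=\partial_zB_j$. The function $u_j$ is holomorphic on $\bP_1$ outside the support, and it vanishes at $0$ and $\infty$. Together with Schauder's estimate this gives
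\[\|u_j\|_{C^{1,1/2}(K)}\le M\|B\|,\qquad |u_j|\le M\|B\|\min(|x|,|x|^{-1}).\]
Define a function on $S_0(\rho)$ by
\[TB=\sum_{j\in\bZ}u_j(x_j,\lambda_j).\]
Since $|x_j|=|\lambda|^{j-i}|x_i|$, the series converges geometrically. The terms with $j\ne i$ are holomorphic and $O(\rho^{|j-i|}\|B\|)$ on a fixed annulus around $K_i$. So the restriction of $TB$ to $\bigcup K_j$ lies in $\sB_\rho$, with norm at most $M'\|B\|$, where $M'$ is independent of small $\rho$. Moreover $TB$ vanishes on the chain, is holomorphic off the support of $B$, and satisfies $\partial_{\bar z}TB=\partial_zB$ along the leaves.

\vskip .2cm \noindent
{\bf (5) Conclusion for cycles.} Choose a smooth function $\theta(x)$ with values in $[-\frac12,\frac12]$ such that
\[\theta=\tfrac12\ \text{ for }|x|\le\delta,\qquad \theta=0\ \text{ for }2\delta\le|x|\le\tfrac1{2\delta},\qquad \theta=-\tfrac12\ \text{ for }|x|\ge\tfrac1\delta .\]
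On each $K_j$ put
\[A(v)=a(x,\lambda e^v)+\tfrac12v^2\,\partial_z\theta,\qquad B(v)=b(x,\lambda e^v)+\tfrac12v^2\,\partial_{\bar z}\theta .\]
These functions are supported in $\delta\le|x|\le1/\delta$. Expanding $a$ and $b$ as in (2), we see that on the ball $\|v\|\le\sqrt\rho$ both maps have norm $O(\rho)$ and Lipschitz constant $O(\sqrt\rho)$. So \eqref{fix} has a solution for small $\rho$. The right hand side of \eqref{fix} extends $v$ to all of $S_0(\rho)$. This extension is small, zero on the chain, and holomorphic on the sets $\{|X_j|,|Y_j|<\delta\}$.

Define $\Psi=\Phi\circ\Theta$, where
\[\Theta(x,\lambda)=(xe^{\theta v},\lambda e^v)\ \text{ on }K_j,\qquad
\Theta(X_j,Y_j)=e^{v/2}(X_j,Y_j)\ \text{ for }|X_j|,|Y_j|<\delta .\]
The two formulas agree on the overlaps. The map $\Psi$ is periodic, and it descends to a $C^1$-diffeomorphism onto a neighbourhood of $C$ which is holomorphic near the nodes.

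Over the support of $\theta$, the map $\Theta$ takes values where $\Phi$ is holomorphic and $a=b=0$. So the curves $\lambda\mapsto\Psi(x,\lambda)$ are holomorphic for all $x\in K$. Furthermore
\[dv\wedge d(z+\theta v)=d\big(v\,dz+\tfrac12v^2d\theta\big).\]
Hence the restriction of $\Psi^*\Omega$ to a leaf is again given by \eqref{leaf}. As in (2), the functions $\lambda_j\circ\Psi^{-1}$ are holomorphic local equations of $C$. Their ratios are constants of modulus one.
\end{proof}

\subsection*{Arbitrary dimension}
The formal part of the next proof is Ueda theory in higher codimension, as in \cite{Ko20}. For the convergence we use the classical fact that a power series converges if its restrictions to enough lines do.

\begin{theorem}\label{flat}
Let $X$ be a complex manifold of dimension $n\ge 2$ with $-K_X=(n-1)H$. Let $s_1,\dots,s_{n-1}$ be sections of $H$ whose zero scheme $C$ is a curve of type $I_b$. If $N=H|_C$ is unitary flat and not torsion, then $H$ is unitary flat on a neighbourhood of $C$.
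\end{theorem}

\begin{proof}
{\bf (1) The formal solution.} Let $\sI$ be the ideal of $C$. Cover $C$ by open sets $U_i\subset X$ with frames $e_i$ of $H$ which restrict to flat frames of length one on $C$. Near $C$ we have
\[e_j=t_{ij}\exp(f_{ij})\,e_i,\]
with locally constant $t_{ij}$ of modulus one and a cocycle $(f_{ij})$ of $\sI$. It suffices to find sections $u_i$ of $\sI$ near $C\cap U_i$ with $f_{ij}=u_i-u_j$. Indeed, the frames $e^{u_i}e_i$ then have the transition functions $t_{ij}$.

For $k\ge1$ the sheaf $\sI^k/\sI^{k+1}$ is a sum of copies of $N^{-k}$, so it has $H^0=H^1=0$. Hence there is a unique solution modulo each power of $\sI$. We obtain a formal solution $(\hat u_i)$, and must show that it converges.

\vskip .2cm \noindent
{\bf (2) Restriction to surfaces.} For $0\ne t\in\bC^{n-1}$, let $S_t$ be the common zero scheme of all sections $\sum c_ls_l$ with $\sum c_lt_l=0$. At a node of $C$, exactly one combination of the $s_l$ has zero differential, up to a scalar. At the other points of $C$ there is none. So for $t$ outside finitely many hyperplanes, $S_t$ is a smooth surface along $C$.

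On $S_t$ we have $\sO(C)=H=-K_{S_t}$. By Proposition \ref{surf}, $H|_{S_t}$ is unitary flat near $C$. The flat metric on $N$ is unique up to a constant, so each $e_i|_C$ extends uniquely to a flat frame on $S_t$ near $C\cap U_i$. This gives a holomorphic solution on $S_t$. The formal solution on $S_t$ is unique, by the argument of (1). Hence $\hat u_i|_{S_t}$ converges.

\vskip .2cm \noindent
{\bf (3) Convergence at smooth points.} Write $s_l=\sigma_le_i$. At a smooth point of $C$ we have coordinates $(z,\sigma)=(z,\sigma_1,\dots,\sigma_{n-1})$. In them $S_t=\{\sigma\in\bC t\}$ and
\[\hat u_i=\sum_{k\ge1}P_k(z,\sigma),\]
where $P_k$ is homogeneous of degree $k$ in $\sigma$ and holomorphic near a fixed disc $|z|\le\varepsilon$. Put $M_k(t)=\max_{|z|\le\varepsilon}|P_k(z,t)|$. By (2) the closed sets
\[\{t\mid M_k(t)\le R^k\text{ for all }k\},\qquad R\in{\mathbb N},\]
cover the complement of finitely many hyperplanes. By Baire's theorem one of them contains a ball.

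If a polynomial of degree $k$ is bounded by $M$ on a ball, then it is bounded by $M\kappa^k$ on the concentric ball which is $\kappa\ge1$ times as large. Hence $M_k(t)\le R'^k$ for some $R'$ and all $|t|\le1$. So $\hat u_i$ converges.

\vskip .2cm \noindent
{\bf (4) Convergence at nodes.} At a node choose a function $z$ which restricts to a coordinate on both branches. Then $(z,\sigma)$ is a finite flat map of degree $2$ from a neighbourhood onto a polydisc. Choose a basis $1,y$ of the direct image of the structure sheaf. We have $\hat u_i=\hat P+y\hat Q$, where $\hat P$ and $\hat Q$ are power series in $\sigma$ whose coefficients are holomorphic on a fixed disc.

Over a small circle $\{|z|=\varepsilon,\ \sigma=0\}$ the map is unramified, and $y$ separates the two sheets. By (3), $\hat u_i$ converges on both sheets. So $\hat P$ and $\hat Q$ converge near the circle. By the maximum principle the resulting bounds for their coefficients hold on the whole disc. Hence $\hat u_i$ converges at the node.
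\end{proof}

\begin{corollary}\label{suff}
Let $X$ be a rationally connected projective manifold of dimension $n\ge3$ with $-K_X=(n-1)H$. Suppose that $n-1$ sections of $H$ have as zero scheme a curve $C$ of type $I_b$, and that $N=H|_C$ is unitary flat. Then $H$ is semipositive. It is semiample if and only if $N$ is torsion.
\end{corollary}

\begin{proof}
Suppose first that $N$ is not torsion. Then $C$ lies in the base locus of every multiple of $H$. By Theorem \ref{flat}, $H$ has a flat metric $h_0$ near the closure of a neighbourhood $U$ of $C$. We glue as in \cite{Br}. The function $\varphi=\log\sum|s_l|^2_{h_0}$ is plurisubharmonic. Choose $\tau<\min_{\partial U}\varphi$ and a smooth convex non-decreasing function $\mu$ which is constant near $-\infty$ and is the identity on $[\tau,\infty)$. The metric $h_0e^{-\mu(\varphi)}$ is smooth and semipositive on $U$. Near $\partial U$ it agrees with the metric $|\cdot|^2/\sum|s_l|^2$, which is smooth and semipositive on $X\setminus C$.

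Now let $N$ have order $m$. The bundle $H$ is nef with $H^n=0$, so Lemma \ref{van} applies. By part (2) of that lemma and the Koszul complex, for $j\ge1$ the vanishing of $H^1((j-1)H)$ implies that of $H^1(\sI_C\otimes jH)$. If $j<m$, this in turn gives $H^1(jH)=0$, because $H^1(C,N^j)=0$. Starting from $H^1(\sO_X)=0$ we reach $H^1(\sI_C\otimes mH)=0$. So a trivializing section of $N^m$ extends to $X$. Together with the $s_l^m$ it spans $mH$.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
Let $X$ be a connected compact K\"ahler manifold of dimension $n\ge3$ such that $c_1(X)$ is divisible by $n-1$ in $H^2(X,\bZ)$. Then $X$ has a K\"ahler metric with non-negative Ricci curvature if and only if it is one of the following.
\begin{enumerate}
\item $c_1(X)=0$ in $H^2(X,{\mathbb R})$.
\item $X=(\tilde B\times F)/\pi_1(B)$, where $B$ is a compact Ricci-flat K\"ahler manifold with universal cover $\tilde B$, the group $\pi_1(B)$ acts on $F$ through a compact subgroup of ${\rm Aut}(F)$, and either
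\begin{enumerate}
\item $\dim B=2$ and $F=\bP_{n-2}$, or
\item $\dim B=1$ and $F$ is a smooth quadric or one of the bundles $\bP(\sO(1)^2\oplus\sO^{n-3})$, $\bP(\sO(2)\oplus\sO^{n-2})$ over $\bP_1$.
\end{enumerate}
\item $X$ is projective and rationally connected, $-K_X=(n-1)H$, and either
\begin{enumerate}
\item $H$ is big and nef, i.e.\ $X$ is almost del Pezzo, or
\item $H$ is spanned and maps $X$ onto $\bP_{n-1}$, or
\item $h^0(H)=n-1$, the base scheme $C$ of $|H|$ is a smooth elliptic curve or a cycle of rational curves, and $H|_C$ is unitary flat.
\end{enumerate}
\end{enumerate}
In case (3c), $X$ is as in (1), (2) or (3) of Theorem \ref{base}, and $H$ is semiample exactly when $H|_C$ is torsion.
\end{theorem}

\begin{proof}
Suppose that $X$ has such a metric. By the structure theorem of Campana, Demailly and Peternell \cite[Theorem 1.4]{CDP}, the universal cover splits holomorphically and isometrically as $M\times F$. Here $M$ is Ricci-flat, and $F$ is projective and rationally connected with $-K_F$ semipositive.

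By uniqueness of the de Rham decomposition, $\pi_1(X)$ acts diagonally. It acts on $F$ through the compact group of holomorphic isometries. Every automorphism of $F$ has a fixed point, by the holomorphic Lefschetz formula. So the action on $M$ is free, and $X$ is a flat $F$-bundle over $B=M/\pi_1(X)$. If $F$ is a point, we are in case (1).

Let $0<m=\dim F<n$. Since $-K_F$ is divisible by $n-1$, an extremal ray of $F$ has length at least $n-1$. By the Ionescu--Wi\'sniewski inequality \cite{Wi}, its locus $E$ and a non-trivial fibre $G$ of its contraction satisfy
\[\dim E+\dim G\ge m+n-2.\]
Hence $m\ge n-2$. If $F$ has Picard number one, which is forced for $m=n-2$, the Kobayashi--Ochiai theorem shows that $F$ is $\bP_{n-2}$ or a quadric of dimension $n-1$. Otherwise $m=n-1$, and the contraction maps onto $\bP_1$ with general fibre $\bP_{n-2}$. Then $F=\bP(\sE)$ with $\sE$ nef of rank $n-1$ and degree $2$. This is case (2).

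Finally let $X=F$. Then ${\rm Pic}(X)=H^2(X,\bZ)$, so $-K_X=(n-1)H$ with $H$ semipositive. If $H$ is not big, Theorems \ref{base} and \ref{nec} give (3b) or (3c). Theorem \ref{nec} also excludes case (4) of Theorem \ref{base}.

\vskip .2cm \noindent
Conversely, case (1) is Yau's theorem. In case (2) the bundle $-K_F$ is spanned. Averaging over the compact group gives an invariant K\"ahler class on $F$ and an invariant semipositive form in $c_1(F)$. The K\"ahler metric in this class with this Ricci form is unique, hence invariant. Its product with the Ricci-flat metric on $\tilde B$ descends to $X$. In cases (3a) and (3b) the bundle $H$ is semiample. Case (3c) is Corollary \ref{suff}.
\end{proof}

\begin{corollary}
Let $Y$ be a del Pezzo or almost del Pezzo manifold of dimension $n\ge3$ and degree $d$. Let $C\subset Y$ be a smooth elliptic curve cut out by $n-1$ members of $|H_Y|$. Let $X$ be obtained by $d$ successive blow-ups of arbitrary points of $C$ and its strict transforms. Then $X$ has a K\"ahler metric with non-negative Ricci curvature.
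\end{corollary}

\begin{proof}
At each step the fundamental divisor is replaced by its pull-back minus the exceptional divisor. The $n-1$ sections cut out the strict transform of $C$, whose degree drops by one. After $d$ steps the degree is zero, and Corollary \ref{suff} applies.
\end{proof}

This covers $\bP_3$ with eight points, $\bP_2\times\bP_2$ with six points, the Grassmannian ${\rm Gr}(2,5)$ with five points, and a smooth cubic of any dimension $n\ge 3$ with three points.

In degree one we can decide every point blow-up. In dimension three these manifolds appear at the end of Section 4 of \cite{JP}, as examples where $-K_X$ is nef but not big.

\begin{corollary}
Let $Y$ be a del Pezzo manifold of dimension $n\ge3$ and degree $1$, with base point $q$. For $p\ne q$ let $C_p$ be the curve cut out by the members of $|H_Y|$ through $p$. The blow-up $X$ of $Y$ in $p$ has nef anticanonical bundle if and only if $p$ is a smooth point of $C_p$. It has a K\"ahler metric with non-negative Ricci curvature if and only if $p$ lies in the maximal compact subgroup of the group $(C_p)_{\rm reg}$ with origin $q$.
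\end{corollary}

\begin{proof}
The curve $C_p$ is a Weierstrass cubic. By Case A of section 3, $H$ is not nef if $p$ is singular on $C_p$. Otherwise the base scheme of $|H|$ is isomorphic to $C_p$, and $H$ restricts to $\sO(q-p)$ on it, so $H$ is nef. By Theorem \ref{main} the metric exists for all $p$ if $C_p$ is smooth, for $p$ on the unit circle if $C_p$ is nodal, and for no $p\ne q$ if $C_p$ is cuspidal.
\end{proof}

\begin{thebibliography}{CFSTZ26}
\bibitem[AW93]{AW} M. Andreatta, J. Wi\'sniewski: A note on nonvanishing and applications. Duke Math. J. {\bf 72}, 739--755 (1993).
\bibitem[BS95]{BS} M. Beltrametti, A. Sommese: The adjunction theory of complex projective varieties. De Gruyter (1995).
\bibitem[Br10]{Br} M. Brunella: On K\"ahler surfaces with semipositive Ricci curvature. Riv. Mat. Univ. Parma {\bf 1}, 441--450 (2010).
\bibitem[CDM17]{CDM} J. Cao, J.-P. Demailly, S. Matsumura: A general extension theorem for cohomology classes on non reduced analytic subspaces. Sci. China Math. {\bf 60}, 949--962 (2017).
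\bibitem[CDP15]{CDP} F. Campana, J.-P. Demailly, Th. Peternell: Rationally connected manifolds and semipositivity of the Ricci curvature. London Math. Soc. Lect. Notes {\bf 417}, 71--91 (2015).
\bibitem[CFSTZ26]{CFSTZ} Y. Chen, S. Filip, S. Sun, V. Tosatti, J. Zhang: Compact K\"ahler surfaces with semipositive anticanonical bundle. arXiv:2609.26716.
\bibitem[DPS96]{DPS} J.-P. Demailly, Th. Peternell, M. Schneider: Compact K\"ahler manifolds with hermitian semipositive anticanonical bundle. Compositio Math. {\bf 101}, 217--224 (1996).
\bibitem[ES03]{ES} D. Eisenbud, F.-O. Schreyer: Resultants and Chow forms via exterior syzygies. J. Amer. Math. Soc. {\bf 16}, 537--579 (2003).
\bibitem[Fu90]{Fu90} T. Fujita: Classification theories of polarized varieties. London Math. Soc. Lect. Notes {\bf 155} (1990).
\bibitem[JP06]{JP} P. Jahnke, Th. Peternell: Almost del Pezzo manifolds. arXiv:math/0612516.
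\bibitem[Ka82]{Ka} Y. Kawamata: A generalization of Kodaira--Ramanujam's vanishing theorem. Math. Ann. {\bf 261}, 43--46 (1982).
\bibitem[Ko17]{Ko17} T. Koike: Ueda theory for compact curves with nodes. Indiana Univ. Math. J. {\bf 66}, 845--876 (2017).
\bibitem[Ko19]{Ko19} T. Koike: Hermitian metrics on the anti-canonical bundle of the blow-up of the projective plane at nine points. arXiv:1909.06827.
\bibitem[Ko20]{Ko20} T. Koike: Higher codimensional Ueda theory for a compact submanifold with unitary flat normal bundle. Nagoya Math. J. {\bf 238}, 104--136 (2020).
\bibitem[KP22]{KP} A. Kuznetsov, Yu. Prokhorov: On higher-dimensional del Pezzo varieties. arXiv:2206.01549.
\bibitem[LO16]{LO} J. Lesieutre, J.C. Ottem: Curves disjoint from a nef divisor. Michigan Math. J. {\bf 65}, 321--332 (2016).
\bibitem[Oh20]{Oh} M. Ohno: Nef vector bundles on a projective space with first Chern class three. Rend. Circ. Mat. Palermo {\bf 69} (2020).
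\bibitem[Ue83]{Ue} T. Ueda: On the neighborhood of a compact complex curve with topologically trivial normal bundle. J. Math. Kyoto Univ. {\bf 22}, 583--607 (1983).
\bibitem[Wi91]{Wi} J. Wi\'sniewski: On contractions of extremal rays of Fano manifolds. J. reine angew. Math. {\bf 417}, 141--157 (1991).
\bibitem[Ya78]{Yau} S.-T. Yau: On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I. Comm. Pure Appl. Math. {\bf 31}, 339--411 (1978).
\end{thebibliography}
\end{document}
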